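\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Open Envelopes of Positively Expansive Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimensions in which every positively expansive map is a subsystem of an open positively expansive map, that is, of one with the shadowing property. This holds in dimension at most one and fails in every higher dimension. We deduce that there are robust expanding sets that are not conjugate to a subset of any repeller, and that a two-dimensional cell-like continuum can carry an expansive homeomorphism.
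\end{abstract}

\section{Introduction}

A continuous map $f\colon X\to X$ of a compact metric space is \emph{positively expansive} if, for some $c>0$, the forward orbits of any two different points are at some time more than $c$ apart. One-sided subshifts and expanding sets of smooth maps have this property. A positively expansive map is open if and only if it has the shadowing property \cite{AH,Sakai}. Openness is the hypothesis under which the spectral decomposition, Markov partitions and Gibbs measures are usually obtained \cite{PU}, so one would like to place a given system inside an open one.

We say that a map $F\colon Y\to Y$ of a compact metric space is an \emph{envelope} of $f$ if there is an embedding $h\colon X\to Y$ with $h\circ f=F\circ h$. It is an \emph{open envelope} if $F$ is open and positively expansive. Our subject is the following problem.
\begin{quote}
\emph{Does every positively expansive map have an open envelope?}
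\end{quote}
If $\dim X=0$ then $f$ is a subshift, and a full shift is an open envelope.

This is the intrinsic, non-invertible form of a classical question: whether hyperbolic sets are contained in locally maximal ones \cite{KH}. Anosov \cite{An} answered that question affirmatively for zero-dimensional sets, while Crovisier \cite{Cr} and Fisher \cite{Fi} gave counterexamples. Their counterexamples concern enlargements inside the given dynamical system. They do not address whether the set can be enlarged in some other system. In the abstract setting, Achigar \cite[Theorem 4.15]{Ac} embedded every expansive homeomorphism in another one that shadows the pseudo-orbits of the original space, though not necessarily its own. To our knowledge, the intrinsic problem was unsolved both for maps and for homeomorphisms.

We solve the problem for maps and find the exact dimension at which the answer changes. In Theorem \ref{thmOne} we prove that
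\begin{quote}
\emph{if $\dim X\leq 1$, every positively expansive map of $X$ has an open envelope.}
\end{quote}
Here $X$ need not be connected or locally connected. In Theorem \ref{thmTwo} we prove that
\begin{quote}
\emph{there is a positively expansive map of a two-dimensional polyhedron that has no open envelope.}
\end{quote}
In fact this map is not a subsystem of any local homeomorphism of a compact metric space. We do not settle the invertible problem, which asks whether every expansive homeomorphism is a subsystem of an expansive homeomorphism with shadowing.

The positive result is proved in \S\ref{secOne}. With the self-similar metric of Artigue \cite{Ar} we model an iterate of $f$ by an immersion of finite graphs. This immersion is completed to a covering as in Stallings' proof of M. Hall's theorem \cite{St}. The envelope is then a space of sequences of the kind introduced by Ishii and Smillie \cite{IS} and by Nekrashevych \cite{Ne}.

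The counterexample is built in \S\ref{secTwo} from six products of graphs. They are glued so as to kill a commutator in the fundamental group without destroying positive expansivity.

In \S\ref{secSmooth} we realize the example as an expanding set for a $C^1$-open set of maps of a Euclidean space, Theorem \ref{thmSmooth}. In \S\ref{secInv} we study its natural extension. By a theorem of Mouron \cite{Mo}, no one-dimensional cell-like continuum admits an expansive homeomorphism. Theorem \ref{thmCell} shows that this fails in dimension two.

\section{Envelopes in dimension one}
\label{secOne}

\subsection{Sheets}

We use the following result, which sharpens a theorem of Reddy \cite{Re}.

\begin{thm}[{\cite[Theorem 2.8]{Ar}}]
\label{thmMetric}
For every positively expansive map $f\colon X\to X$ there are a compatible metric $\dist$ and constants $\xi>0$, $\lambda>1$ such that
\[
\dist(f(x),f(y))=\lambda\dist(x,y)\quad\text{whenever }\dist(x,y)<\xi .
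\]
\end{thm}

Fix such a metric and put $\dist_n(x,y)=\max_{0\leq j\leq n}\dist(f^j(x),f^j(y))$. Then
\begin{equation}
\label{eqBowen}
\dist_n(x,y)<\xi\quad\Longrightarrow\quad
\dist_n(x,y)=\dist(f^n(x),f^n(y))=\lambda^n\dist(x,y).
\end{equation}
In particular, two points whose orbits remain at distance less than $\xi$ are equal.

Let $\epsilon=\xi/4$, and let $U$ be an open set with $\diam U\leq\epsilon$. By (\ref{eqBowen}), on $f^{-n}(U)$ the relation $\dist_n(x,y)<\xi$ is the same as $\dist_n(x,y)\leq\epsilon$. Since $2\epsilon<\xi$, it is an equivalence relation.

\begin{df}
The classes of this relation are the \emph{$n$-sheets over $U$}.
\end{df}

Each sheet is open and has diameter at most $\epsilon\lambda^{-n}$. There are finitely many of them, because points in different sheets over $U$ are $\xi$-separated for $\dist_n$.

\begin{lem}
\label{lemSheets}
Let $U,U'$ be open sets of diameter at most $\epsilon$. An $n$-sheet over $U$ meets at most one $n$-sheet over $U'$.
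\end{lem}

\begin{proof}
If a sheet over $U$ contains two points $x,y$ of $f^{-n}(U')$, then $\dist_n(x,y)<\xi$. Hence they lie in the same sheet over $U'$.
\end{proof}

\subsection{Coverings and contractions of graphs}

In this section graphs are finite and simplicial, with edges of length one. Each component has its path metric, and different components are placed far apart. An \emph{immersion} is a simplicial map that is injective on the star of every vertex. A simplicial covering sends each closed ball of radius $1/4$ isometrically onto a closed ball of radius $1/4$. A continuous map of graphs is a \emph{contraction} if it is $\frac12$-Lipschitz on each edge, and hence on each component.

\begin{lem}
\label{lemHall}
Let $G$ be a complete graph, $p\colon G_1\to G$ an immersion and $q\colon G_1\to G$ a contraction. Then $G_1$ is a subgraph of a finite graph $G'$ to which $p$ extends as a covering of $G$, and $q$ extends as a contraction.
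\end{lem}

\begin{proof}
Call a vertex \emph{full} if $p$ maps its star onto the star of its image. At each vertex $v$ that is not full, attach one new edge, ending at a new vertex, for each missing edge of the star of $p(v)$. Extend $p$ accordingly. Perform this operation three times. We obtain a graph $G_2$, immersed in $G$, which consists of $G_1$ and disjoint trees rooted at its vertices. All the vertices at distance less than $3$ from $G_1$ are full.

Add isolated vertices until the same number of vertices lies over each vertex of $G$. The edges over an edge $uu'$ of $G$ form a partial matching between $p^{-1}(u)$ and $p^{-1}(u')$. Extend each of these to a perfect matching. The resulting graph $G'$ covers $G$. No edge added in this last step touches a full vertex.

Fix a vertex $*$ of $G$. For each vertex $v$ of $G_1$ choose a shortest path from $q(v)$ to $*$. Its length $\ell_v$ is at most $3/2$. On the tree rooted at $v$, let $q$ send the points at distance $t$ from $v$ to the point of this path at distance $\min\{t/2,\ell_v\}$ from $q(v)$. The points with $t=3$ go to $*$. Sending the rest of $G'$ to $*$, we obtain a contraction.
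\end{proof}

The next construction is taken from \cite{IS,Ne}.

\begin{lem}
\label{lemLimit}
Let $p\colon G'\to G$ be a covering and $q\colon G'\to G$ a contraction. Then the shift $\sigma$ of the compact space
\[
Y=\{(y_j)_{j\geq0}: y_j\in G'\text{ and } p(y_j)=q(y_{j+1})\text{ for all }j\}
\]
is open and positively expansive.
\end{lem}

\begin{proof}
The map $y\mapsto(y_0,\sigma(y))$ identifies $Y$ with
\[
\{(z,y')\in G'\times Y:p(z)=q(y'_0)\}.
\]
Thus $\sigma$ is the pullback of the covering $p$ by the map $y'\mapsto q(y'_0)$, so it is open.

Suppose that $y,y'\in Y$ and that $c_j=\dist(y_j,y'_j)\leq1/4$ for all $j$. Then
\[
c_j=\dist(p(y_j),p(y'_j))=\dist(q(y_{j+1}),q(y'_{j+1}))\leq c_{j+1}/2 .
\]
As the sequence $c_j$ is bounded, it vanishes. Since the projection $y\mapsto y_0$ is uniformly continuous, $\sigma$ is positively expansive.
\end{proof}

\subsection{The embedding}

\begin{lem}
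\label{lemPower}
If $f^n$ has an open envelope for some $n\geq1$, then so does $f$.
\end{lem}

\begin{proof}
Let $\sigma\colon Y\to Y$ be an open envelope of $f^n$, with embedding $h$. Define $F\colon Y^n\to Y^n$ by
\[
F(y_0,\dots,y_{n-1})=(y_1,\dots,y_{n-1},\sigma(y_0)).
\]
This map is open. It is positively expansive because $F^n=\sigma\times\dots\times\sigma$ is. The embedding $H=(h,h\circ f,\dots,h\circ f^{n-1})$ satisfies $H\circ f=F\circ H$.
\end{proof}

\begin{thm}
\label{thmOne}
Every positively expansive map of a compact metric space of topological dimension at most one has an open envelope.
\end{thm}

\begin{proof}
Since $\dim X\leq1$, there is a finite open cover $\U$ by sets of diameter at most $\epsilon$ such that no point lies in three of them. Let $G$ be the complete graph with vertex set $\U$. Take a partition of unity $(\psi_U)_{U\in\U}$, with the support of $\psi_U$ contained in $U$. Its values are the barycentric coordinates of a continuous map $\kappa\colon X\to G$. Choose $n\geq1$ so that
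\begin{equation}
\label{eqChoice}
\dist(x,y)\leq2\epsilon\lambda^{-n}\quad\Longrightarrow\quad\dist(\kappa(x),\kappa(y))\leq1/16,
\end{equation}
and put $g=f^n$.

Let $\V$ be the family of all the $n$-sheets over members of $\U$, each labelled by the member over which it lies. It is a finite open cover of $X$ in which no point lies in three sets, so its nerve is a graph $G_1$. Different sheets with the same label are disjoint. Therefore the labels define a simplicial map $p\colon G_1\to G$ sending edges onto edges. By Lemma \ref{lemSheets}, it is an immersion.

For a sheet $V$ over $U$, let $\psi_V$ be $\psi_U\circ g$ on $V$ and zero elsewhere. This function is continuous because $V$ is open and closed in $g^{-1}(U)$. The functions $\psi_V$ define a continuous map $\kappa_1\colon X\to G_1$ with
\begin{equation}
\label{eqLift}
p\circ\kappa_1=\kappa\circ g .
\end{equation}

Choose $x_V\in V$ for every sheet and define $q(V)=\kappa(x_V)$. By (\ref{eqChoice}), adjacent vertices of $G_1$ have images at distance at most $1/16$. Extend $q$ to the edges along shortest paths, at constant speed. Then $q\colon G_1\to G$ is a contraction. Given $x\in X$, take a sheet $V$ with $\psi_V(x)>0$. Both $q(\kappa_1(x))$ and $\kappa(x)$ are within $1/16$ of $q(V)$. Hence
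\begin{equation}
\label{eqClose}
\dist(q(\kappa_1(x)),\kappa(x))\leq1/8\quad\text{for all }x\in X.
\end{equation}
Extend $p$ and $q$ to a graph $G'$ by Lemma \ref{lemHall}, and let $(Y,\sigma)$ be given by Lemma \ref{lemLimit}. We will embed $(X,g)$ in $(Y,\sigma)$.

Let $\mathcal B$ be the set of continuous maps $\iota\colon X\to G'$ with $\dist(\iota(x),\kappa_1(x))\leq1/4$ for all $x$. It is complete for the uniform metric. If $\iota\in\mathcal B$, then (\ref{eqLift}) and (\ref{eqClose}) give
\[
\dist\big(q(\iota(g(x))),\,p(\kappa_1(x))\big)\leq\frac12\cdot\frac14+\frac18=\frac14 .
\]
So there is exactly one point $T\iota(x)$ within $1/4$ of $\kappa_1(x)$ that lies over $q(\iota(g(x)))$. It depends continuously on $x$, because uniqueness implies that the graph of $T\iota$ is closed. The operator $T\colon\mathcal B\to\mathcal B$ is $\frac12$-Lipschitz. Its fixed point $\iota$ satisfies $p\circ\iota=q\circ\iota\circ g$. Consequently
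\[
h(x)=(\iota(g^j(x)))_{j\geq0}
\]
defines a continuous map $h\colon X\to Y$ with $h\circ g=\sigma\circ h$.

It remains to see that $h$ is injective. Suppose that $\iota(x)=\iota(x')$, so that $\kappa_1(x)$ and $\kappa_1(x')$ are at distance at most $1/2$ in $G'$. Choose sheets $V,V'$ with $\psi_V(x)\geq1/2$ and $\psi_{V'}(x')\geq1/2$. A shortest path of length at most $1/2$ between two points of the subgraph $G_1$ stays in $G_1$. Thus the vertices $V,V'$ are at distance at most $3/2$ in $G_1$, which means that the sheets intersect. Therefore $\dist_n(x,x')\leq2\epsilon<\xi$.

If $h(x)=h(x')$, this applies to $g^j(x)$ and $g^j(x')$ for all $j$, and (\ref{eqBowen}) gives $x=x'$. So $f^n$ has an open envelope, and Lemma \ref{lemPower} finishes the proof.
\end{proof}

\section{A map with no open envelope}
\label{secTwo}

\subsection{The obstruction}

A positively expansive map is locally injective, since two close points with the same image never separate. Hence an open envelope is a local homeomorphism.

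\begin{lem}
\label{lemObs}
Let $f\colon X\to X$ be continuous. Suppose that there is a path $\gamma$ in $X$ with different endpoints such that $f\circ\gamma$ is a null-homotopic loop in $X$. Then no envelope of $f$ is a local homeomorphism.
\end{lem}

\begin{proof}
Let $F\colon Y\to Y$ be such an envelope, with embedding $h$. As $Y$ is compact, $F$ is a finite covering of the open and closed set $F(Y)$. The path $h\circ\gamma$ is a lift of the loop $h\circ f\circ\gamma$. This loop is null-homotopic in $Y$, and by connectedness the homotopy lies in $F(Y)$. By homotopy lifting, $h\circ\gamma$ is closed. This contradicts the injectivity of $h$.
\end{proof}

For a positively expansive map of a graph there is no such path, because immersions send reduced paths to reduced paths. We will add two-cells to a graph in order to create one. The next lemma allows us to do so while preserving positive expansivity.

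\subsection{Gluing along isolated sets}

\begin{df}
Let $Z\subset X$ be closed with $f(Z)\subset Z$. We say that $Z$ is \emph{isolated in $X$} if it has a neighborhood $W$ such that every point whose forward orbit stays in $W$ belongs to $Z$.
\end{df}

\begin{lem}
\label{lemGlue}
Let $f$ be a continuous map of a compact metric space $X=X_1\cup\dots\cup X_k$, where each $X_i$ is closed and $f(X_i)\subset X_i$. Suppose that $f$ is positively expansive on each $X_i$, and that $X_i\cap X_j$ is isolated in $X_i$ whenever $i\neq j$. Then $f$ is positively expansive.
\end{lem}

\begin{proof}
Let $W_{ij}$ be an isolating neighborhood of $X_i\cap X_j$ in $X_i$. By compactness there is $c>0$ such that, for all $i\neq j$, every point of $X_i$ within $c$ of $X_j$ lies in $W_{ij}$. Decrease $c$ so that it is an expansive constant on every $X_i$.

Suppose that the forward orbits of $x\in X_i$ and $y\in X_j$ stay within $c$. If $i\neq j$, the orbit of $x$ stays in $W_{ij}$, so $x\in X_j$. In every case both points lie in $X_j$, and therefore $x=y$.
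\end{proof}

\begin{ex}[The rose and its square]
\label{exRose}
Let $R$ be the wedge of two oriented circles $a,b$ of length one, with vertex $o$ and the path metric. Let $r\colon R\to R$ fix $o$ and map the circles at constant speed along the words
\begin{equation}
\label{eqWords}
a\mapsto aba^{-2}b^{-1}a,\qquad b\mapsto bab^{-2}a^{-1}b .
\end{equation}
Both words are reduced and have length $6$, and each of the four directions at $o$ is sent to itself. Hence $r$ is locally injective. A locally injective path of length less than $1/2$ in $R$ is a shortest path, so
\[
\dist(r(x),r(y))=6\dist(x,y)\quad\text{if }\dist(x,y)<1/12 .
\]
Thus $r$ is positively expansive. Note also that both words lie in the commutator subgroup of $\pi_1(R,o)$.

The map $r\times r$ of the \emph{square} $Q=R\times R$ is positively expansive. It preserves the point $(o,o)$ and three copies of $R$:
\[
R\times\{o\},\qquad\{o\}\times R,\qquad\Delta=\{(x,x):x\in R\}.
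\]
Any two of these copies meet only at $(o,o)$. Each of the four sets is isolated in $Q$. Indeed, if the orbit of $(x,y)$ stays near $\Delta$, then the orbits of $x$ and $y$ stay close, so $x=y$. If it stays near $R\times\{o\}$, then the orbit of $y$ stays close to that of $o$, so $y=o$. The other two cases are the same.
\end{ex}

\subsection{Six squares}

Let $\Gamma$ be the wedge, at $o$, of six copies of $R$, denoted
\[
R_1,\ R_2,\ R_3,\ R_{12},\ R_{13},\ R_{23}.
\]
We attach six copies of $Q$ to $\Gamma$ according to the following table. Every identification is given by the identity map of $R$.
\[
\begin{array}{c|cccccc}
 &Q_{12}&Q_{13}&Q_{23}&Q_1&Q_2&Q_3\\ \hline
R\times\{o\}&R_1&R_1&R_2&R_{12}&R_{12}&R_{13}\\
\{o\}\times R&R_2&R_3&R_3&R_{13}&R_{23}&R_{23}\\
\Delta&R_{12}&R_{13}&R_{23}&-&-&-
\end{array}
\]
The diagonals of $Q_1,Q_2,Q_3$ are not glued to anything. The result is a connected two-dimensional polyhedron $P$, in which each square is embedded. It is a CW complex with one-skeleton $\Gamma$: in the squares $Q_{ij}$, the diagonal cuts each of the cells $a\times a$ and $b\times b$ into two triangles. The maps $r\times r$ respect the identifications, so they define a continuous surjection
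\[
g\colon P\to P .
\]

\begin{lem}
\label{lemExp}
The map $g$ is positively expansive.
\end{lem}

\begin{proof}
Any two columns of the table have at most one entry in common. So two different squares meet either in the point $o$ or in a single rose. By Example \ref{exRose}, this intersection is isolated in both squares, and Lemma \ref{lemGlue} applies.
\end{proof}

The following computation is a variant of the Eckmann--Hilton argument.

\begin{lem}
\label{lemAb}
The group $\pi_1(P,o)$ is abelian.
\end{lem}

\begin{proof}
For $u\in\pi_1(R,o)$, write $u_i$ and $u_{ij}$ for the classes in $\pi_1(P,o)$ of the corresponding loops of $R_i$ and $R_{ij}$. The square $Q_{ij}$ gives
\[
u_iv_j=v_ju_i,\qquad u_{ij}=u_iu_j
\]
for all $u,v$. In particular, the elements $u_i$ generate $\pi_1(P,o)$, and those with different indices commute.

The square $Q_1$ gives $u_{12}v_{13}=v_{13}u_{12}$. The two sides are
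\[
u_1u_2v_1v_3=(u_1v_1)u_2v_3
\qquad\text{and}\qquad
v_1v_3u_1u_2=(v_1u_1)u_2v_3 .
\]
Hence $u_1v_1=v_1u_1$. In the same way, $Q_2$ gives $u_2v_2=v_2u_2$ and $Q_3$ gives $u_3v_3=v_3u_3$.
\end{proof}

\begin{thm}
\label{thmTwo}
The positively expansive map $g$ of the two-dimensional polyhedron $P$ is not conjugate to a subsystem of any local homeomorphism of a compact metric space. In particular, it has no open envelope. There are such maps on connected polyhedra of every dimension at least two.
\end{thm}

\begin{proof}
Parametrize the circles $a,b$ of $R_1$ by $[0,1]$. Let $\gamma$ be the path that runs along $a$ from $a(1/3)$ back to $o$, and then along $b$ from $o$ to $b(1/3)$. Its endpoints are different. By (\ref{eqWords}), the first third of $a$ is mapped onto $ab$, and the first third of $b$ onto $ba$. So $g\circ\gamma$ is the loop
\[
(ab)^{-1}ba
\]
of $R_1$. It is null-homotopic in $P$ by Lemma \ref{lemAb}. Lemmas \ref{lemExp} and \ref{lemObs} prove the first two assertions.

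For the last one, take the product of $g$ with the doubling map of a torus. It is positively expansive and contains $g$ as a subsystem.
\end{proof}

\section{Expanding sets of smooth maps}
\label{secSmooth}

Let $F$ be a $C^1$ map of a Riemannian manifold. A compact set $\Lambda$ with $F(\Lambda)\subset\Lambda$ is an \emph{expanding set} if there is $\mu>1$ such that $\|D_xF(v)\|\geq\mu\|v\|$ for every $x\in\Lambda$ and every tangent vector $v$ at $x$. It is a \emph{repeller} if in addition it is isolated.

The restriction of $F$ to a repeller is a local homeomorphism of $\Lambda$. To see this, take $x\in\Lambda$ and the local inverse of $F$ that sends $F(x)$ to $x$. It maps the points of $\Lambda$ near $F(x)$ to points whose forward orbits stay in the isolating neighborhood, and these belong to $\Lambda$.

The proof of the next lemma uses Assouad's device \cite{As} of placing nearby scales in different coordinates.

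\begin{lem}
\label{lemReal}
Let $g\colon P\to P$ be as above. There are an embedding $\Phi\colon P\to\R^N$ and a $C^1$ map $F\colon\R^N\to\R^N$ such that $F\circ\Phi=\Phi\circ g$ and $\Phi(P)$ is an expanding set.
\end{lem}

\begin{proof}
Take $\dist,\xi,\lambda$ for $g$ from Theorem \ref{thmMetric}, and let $D=\diam P$. Choose a $\xi/4$-dense set $\{z_1,\dots,z_k\}$ and put
\[
\phi(x)=(\dist(x,z_1),\dots,\dist(x,z_k)).
\]
For the maximum norm,
\begin{equation}
\label{eqPhi}
\dist(x,y)-\xi/2\leq|\phi(x)-\phi(y)|\leq\dist(x,y).
\end{equation}
Fix $1<\mu<\lambda$, and an integer $l$ so large that
\[
D\sum_{j\geq1}\big((\mu/\lambda)^{jl}+\mu^{-jl}\big)\leq\xi/4 .
\]
Write $\R^N=(\R^k)^l$, and regard $\phi$ as taking values in the first block. Let $L$ be $\mu$ times the cyclic permutation of the blocks. The continuous map
\[
\Phi(x)=\sum_{n\geq0}L^{-n}\phi(g^n(x))
\]
satisfies $\Phi(g(x))=L(\Phi(x)-\phi(x))$.

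Given $x\neq y$, let $m\geq0$ be the first integer with $\dist(g^m(x),g^m(y))\geq\xi$. Then $\dist(g^n(x),g^n(y))\leq D\lambda^{n-m}$ for $n\leq m$. In the series for $\Phi(x)-\Phi(y)$, the terms that lie in the same block as the $m$-th term are those with $n\equiv m\pmod l$. By (\ref{eqPhi}) and the choice of $l$,
\[
|\Phi(x)-\Phi(y)|\geq\mu^{-m}(\xi/2-\xi/4),
\qquad
|\phi(x)-\phi(y)|\leq D\lambda^{-m}.
\]
So $\Phi$ is an embedding, and for some constant $C$,
\[
|\phi(x)-\phi(y)|\leq C\,|\Phi(x)-\Phi(y)|^\beta,
\qquad\beta=\frac{\log\lambda}{\log\mu}>1 .
\]
By Whitney's extension theorem \cite{Wh}, a function on a compact subset of $\R^N$ that satisfies a H\"older condition with exponent greater than one extends to a $C^1$ function whose derivative vanishes on that set. Let $\psi$ be such an extension of $\phi\circ\Phi^{-1}$, and define $F(z)=L(z-\psi(z))$. Then $F\circ\Phi=\Phi\circ g$, and $DF=L$ on $\Phi(P)$.
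\end{proof}

\begin{thm}
\label{thmSmooth}
For some $N$ there is a non-empty $C^1$-open set of maps of $\R^N$, containing polynomial maps, each of which has an expanding set with the following property. The dynamics on this set is not conjugate to a subsystem of any repeller, of any $C^1$ map of any manifold. Nor is it conjugate to a subsystem of a local diffeomorphism of a closed manifold.
\end{thm}

\begin{proof}
Take $F$ and $\Phi$ from Lemma \ref{lemReal}. We recall the standard proof that expanding sets persist. Choose $\delta>0$ small, with $2\delta$ an expansive constant of $F$ on $\Phi(P)$. Let $F'$ be sufficiently $C^1$-close to $F$ on a compact neighborhood of $\Phi(P)$. For each $x\in P$, it has an inverse branch from the closed $\delta$-ball around $\Phi(g(x))$ into the closed $\delta$-ball around $\Phi(x)$. These branches are uniform contractions and depend continuously on $x$.

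Consider the continuous maps $\Psi\colon P\to\R^N$ within $\delta$ of $\Phi$. Applying the branch at $x$ to $\Psi(g(x))$ defines a contracting operator on this space. Its fixed point satisfies $F'\circ\Psi=\Psi\circ g$. If $\Psi(x)=\Psi(y)$, then the $F$-orbits of $\Phi(x)$ and $\Phi(y)$ stay within $2\delta$, so $x=y$.

Thus $\Psi(P)$ is an expanding set of $F'$ conjugate to $g$, and Theorem \ref{thmTwo} applies. Polynomial maps are $C^1$-dense on compact sets, so $F'$ can be taken polynomial.
\end{proof}

\section{The natural extension}
\label{secInv}

Consider the continuum
\[
K=\{(x_j)_{j\geq0}: x_j\in P\text{ and } g(x_{j+1})=x_j\text{ for all }j\}
\]
and its homeomorphism $\hat g(x_0,x_1,\dots)=(g(x_0),x_0,x_1,\dots)$. If two points of $K$ differ in some coordinate, the forward $g$-orbits of these coordinates separate. Hence $\hat g$ is expansive.

A continuum is \emph{cell-like} if every continuous map from it to a polyhedron is null-homotopic. This holds for an inverse limit of polyhedra with null-homotopic bonding maps. Case and Chamberlin \cite{CC} proved that a one-dimensional continuum is cell-like if and only if it is tree-like. They also used a map of the rose that sends generators to commutators to construct an acyclic curve that is not tree-like. In $P$ these commutators are null-homotopic, which gives a different outcome.

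\begin{prop}
\label{propNull}
The map $g^3$ is null-homotopic.
\end{prop}

\begin{proof}
By (\ref{eqWords}) and Lemma \ref{lemAb}, the restriction of $g$ to $\Gamma$ is null-homotopic in $P$. Hence $g\simeq\alpha\circ\pi$ for some $\alpha\colon P/\Gamma\to P$, where $\pi\colon P\to P/\Gamma$ is the quotient map. Since $g(\Gamma)\subset\Gamma$, there is also an induced map $\bar g$ of $P/\Gamma$, which is a wedge of two-spheres.

The group $H_2(P/\Gamma)$ is the direct sum of the groups $H_2(S,S\cap\Gamma)$ over the six squares $S$. In the exact sequence
\[
H_2(S)\to H_2(S,S\cap\Gamma)\to H_1(S\cap\Gamma),
\]
the map $g$ acts as zero on the first and third groups, because $r$ acts as zero on $H_1(R)$. So $g^2$ acts as zero on the middle group. A map between wedges of two-spheres that is zero on $H_2$ is null-homotopic. Therefore $\bar g^2$ is null-homotopic, and so is
\[
g^3\simeq\alpha\circ\pi\circ g^2=\alpha\circ\bar g^2\circ\pi.\qedhere
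\]
\end{proof}

\begin{thm}
\label{thmCell}
The least dimension of a non-degenerate cell-like continuum that admits an expansive homeomorphism is two.
\end{thm}

\begin{proof}
The continuum $K$ is non-degenerate because $g$ is onto. It is cell-like by Proposition \ref{propNull}, and $\dim K\leq2$ because it is an inverse limit of two-dimensional polyhedra. Dimension one is excluded by the characterization in \cite{CC} and by Mouron's theorem \cite{Mo} that no non-degenerate tree-like continuum admits an expansive homeomorphism.
\end{proof}

\begin{rmk}
Theorem \ref{thmTwo} does not imply that $\hat g$ has no expansive envelope with shadowing. Lemma \ref{lemObs} relies on the covering property of open positively expansive maps, and it gives no information about homeomorphisms.
\end{rmk}

\end{document}
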